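\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
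\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{Infinitesimal Symmetries of Higher Gerbes\\ and Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\geq 1$ and $0\leq p\leq n-1$ we compute the Lie $n$-algebra of infinitesimal symmetries of a circle $n$-bundle with $p$-form connection, and we classify these algebras up to quasi-isomorphism. For $p=n-1$ a closed formula identifies the algebra with that of the higher Courant algebroid; the case $n=2$ is Collier's theorem. Conversely, the algebra remembers exactly the manifold and the real Dixmier-Douady class, the latter up to scale and modulo an explicit space of classes built from the Pontryagin forms. This space vanishes on all manifolds if and only if $n\leq 4\lfloor p/2\rfloor+2$, which includes the Courant case. Morphisms are not assumed to be continuous or local.
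\end{abstract}

\section{Introduction}

A circle $n$-bundle, or $(n-1)$-gerbe, $\G$ over a manifold $M$ represents a class in $H^{n+1}(M,\Z)$. A connection on $\G$ is made of local forms of degrees $1,\dots,n$, and a \emph{$p$-connection} $\A$ keeps those of degree at most $p$. If $p\leq n-1$, every vector field lifts to an infinitesimal symmetry of $(\G,\A)$. The lifts form a Lie $n$-algebra $\LL_{(\G,\A)}$, which is an extension of the Lie algebra $\X(M)$ of vector fields. In this paper we compute this algebra and determine how much of $M$ and $\G$ it remembers.

For $n=2$ these algebras were introduced by Collier \cite{Co}. His main theorem identifies the symmetries of a gerbe with connective structure ($p=1$) with the Lie 2-algebra that Roytenberg and Weinstein \cite{RW} attach to its Courant algebroid. He also observed that the curvature obstructs those splittings of the extension which come from a connective structure and a curving. Versions for bundle gerbes appear in \cite{KV,DK}. Fiorenza, Rogers and Schreiber \cite{FRS} treated full connections ($p=n$) in every degree, and the Courant case for $n=2$. For larger $n$ the role of the Courant algebroid is played by $TM\oplus\Lambda^{n-1}T^*M$, whose Lie $n$-algebra is due to Getzler \cite{Ge} and Zambon \cite{Za}. Bunk, M\"uller, Nuiten and Szabo computed the case $p=0$ in derived geometry. They conjectured that the Getzler-Zambon algebra describes the symmetries for $p=n-1$, and proved this for $n=2$ \cite[Conjecture 6.27, Example 6.32]{BMNS}.

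The circle bundle case suggests what to expect. A connection identifies the invariant vector fields on a circle bundle with $\X(M)\oplus C^\infty(M)$, with bracket twisted by the curvature $H$. The extension splits if $H$ is exact, and rescaling $C^\infty(M)$ rescales $H$. One might therefore hope, in general, for a small model twisted by the curvature, and for a classification by the real class $[H]$ up to scale. The first hope is correct. The second is correct only in a range, which we find exactly.

Our first result (theorems \ref{cech thm} and \ref{courant thm}) is a small model $\SH^p_H$ of $\LL_{(\G,\A)}$ on the space $\X(M)\oplus\Omega^{\leq p}(M)$. For $p=n-1$ it leads to a quasi-isomorphism from the algebra of the higher Courant algebroid $E_H$,
\begin{equation}\label{intro map}
L_{E_H}\longrightarrow \LL_{(\G,\A)},\qquad (\xi,\alpha)\mapsto\Big(\xi,\ \frac{e^{\iota_\xi}-1}{\iota_\xi}\,(\alpha+\iota_\xi A)\Big),
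\end{equation}
where $A$ is a full connection extending $\A$. This is Collier's theorem in all degrees.

Our main result is a converse, for every $n$ and $p$. We define a subspace $I_p(M)\subset H^*(M,\R)$ in terms of the Pontryagin forms. It contains the ideal generated by the Pontryagin monomials of degree greater than $2p$, and equals this ideal when $M$ is formal. Theorem \ref{split thm} states that
\begin{equation}
\LL_{(\G,\A)}\to\X(M)\ \text{ has an $L_\infty$-splitting}\iff [H]\in I_p(M).
\end{equation}
Theorem \ref{class thm} states that, for $n$-bundles with $p$-connection over connected manifolds $M$ and $M'$,
\begin{equation}\label{intro class}
\LL_{(\G,\A)}\simeq\LL_{(\G',\A')}\iff \varphi^*[H']-\lambda[H]\in I_p(M)
\end{equation}
for some diffeomorphism $\varphi:M\to M'$ and some real $\lambda\neq0$. Here $\simeq$ means quasi-isomorphism of abstract $L_\infty$-algebras. Finally, by proposition \ref{ideal prop},
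\begin{equation}\label{intro range}
I_p^{n+1}(M)=0\ \text{ for every $M$}\iff n\leq4\lfloor p/2\rfloor+2 .
\end{equation}
Thus the real class is always remembered in the Courant case, and by ordinary gerbes. On the other hand, the symmetry algebra of every $2$-gerbe on $\mathbb{CP}^2$ splits if $p\leq1$.

For continuous or differential cochains, the cohomology of $\X(M)$ with coefficients in forms, and the appearance of Pontryagin classes in it, go back to Gelfand, Fuks, Losik, Shiga and Tsujishita; see \cite{Fu,ST,Ts,BN}. The truncation we use is the one familiar from Bott's vanishing theorem \cite{Bo}. A quasi-isomorphism in (\ref{intro class}), however, may be discontinuous and non-local. Most of our work therefore goes into computing this cohomology with arbitrary multilinear cochains in the range we need (theorem \ref{comparison}). In degree one, continuity was removed by Janssens \cite{Ja}. For algebraic varieties and trivial coefficients, a comparison of this kind is due to Hennion and Kapranov \cite{HK}.

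The paper is organized as follows. In \S\ref{ext} we fix conventions and define $\SH^p_H$. We compare it with the symmetries in the Cech picture in \S\ref{cech}, and with the higher Courant algebroid in \S\ref{courant}. In \S\ref{pont} we define $I_p(M)$ and settle the splitting problem, and in \S\ref{classification} we prove the classification. The appendix contains the proof of theorem \ref{comparison}.

\begin{rem}
Infinitesimal symmetries are taken throughout in the Cech-Deligne model of \cite{Co,FRS}. In this model (\ref{intro map}) is the identification conjectured in \cite{BMNS}. We do not compare this model with the definition by derived moduli stacks used there.
\end{rem}

\section{\label{ext}Extensions of the Lie algebra of vector fields}

Manifolds are second countable and have no boundary, and $m=\dim M\geq1$. All tensor products, duals and cochains are algebraic, over $\R$. We fix integers $n\geq1$ and $0\leq p\leq n-1$. We write $\Omega^{\leq p}$ for the quotient of the de Rham complex by the forms of degree greater than $p$, and $\pr$ for the quotient map.

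\begin{notation}
Gradings are cohomological and signs follow the Koszul rule. For graded vector spaces $L$ and $N$, we regard $\prod_k\Hom(\Sym^k(L[1]),N)$ as the space of $N$-valued formal functions of a generic element $x$ of $L$, of total degree one. An $L_\infty$-structure on $L$ is a degree one derivation $Q$ of these functions with $Q^2=0$. It is determined by the function $Qx$, whose homogeneous parts encode the brackets. For a dg Lie algebra, $Qx=-dx-\frac12[x,x]$. A morphism is a formal map $\Phi(x)$, without constant term, which satisfies the defining equation of the target. It is a quasi-isomorphism if its linear part is one. Over a field, a quasi-isomorphism has a \emph{quasi-inverse}, a morphism in the other direction inducing the inverse map on cohomology.
\end{notation}

Let $\xi$ be the generic element of $\X(M)$, so that $Q\xi=-\frac12[\xi,\xi]$. Put $\iota=\iota_\xi$ and $\pounds=\pounds_\xi$; these have total degrees $0$ and $1$. The $\Omega(M)$-valued formal functions of $\xi$ form the Chevalley-Eilenberg algebra $C(\X(M);\Omega(M))$, with differential $\dd=Q+\pounds+d$. The following form of the Cartan calculus is well known; compare \cite{FRS,FLZ}.

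\begin{lemma}\label{cartan}
$e^{\iota}(Q+d)e^{-\iota}=\dd$. In particular $\omega\mapsto e^\iota\omega$ is a map of dg algebras $\Omega(M)\to C(\X(M);\Omega(M))$.
\end{lemma}
\begin{proof}
Put $J=\frac12\iota_{[\xi,\xi]}$. Then $[\iota,Q]=J$, $[\iota,d]=\pounds$, $[\iota,\pounds]=-2J$ and $[\iota,J]=0$. Hence $e^{\ad\iota}(Q+d)=Q+J+d+\pounds-J$. Since $\iota$ is an even derivation, $e^\iota$ is multiplicative.
\end{proof}

We write $\kappa(\omega)=\pr(e^\iota\omega)\in C(\X(M);\Omega^{\leq p}(M))$.

\begin{definition}\label{small}
Let $H$ be a closed $(n+1)$-form. The Lie $n$-algebra $\SH^p_H$ is the space $\X(M)\oplus\Omega^{\leq p}(M)[n-1]$, with generic element $(\xi,\beta)$ and
\begin{equation}\label{S eq}
Q\xi=-\tfrac12[\xi,\xi],\qquad \dd\beta=(Q+\pounds+d)\beta=-\kappa(H).
\end{equation}
\end{definition}

Here $Q^2=0$ because $\dd\kappa(H)=0$. Concretely, $j$-forms have degree $j-n+1$, vector fields act on them by Lie derivatives, and the $k$-th bracket of vector fields has the extra term $\pm\iota_{v_1}\cdots\iota_{v_k}H$ for $n+1-p\leq k\leq n+1$. For $n=1$ we recover the invariant vector fields on a circle bundle.

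\begin{rem}\label{over}
Let $L$ be concentrated in degrees $\leq0$. For degree reasons, a morphism from $L$ to a Lie algebra is the same as a homomorphism out of $H^0(L)$. So a morphism between two of our extensions lies over $\X(M)$ as soon as it does so on $H^0$. In particular, a quasi-inverse of a quasi-isomorphism over $\X(M)$ lies over $\X(M)$.

A morphism from a subalgebra $\g\subset\X(M)$ to $\SH^p_H$ covering the inclusion is a cochain $b\in C^n(\g;\Omega^{\leq p}(M))$ with $\dd b=-\kappa(H)$. Such a cochain has no constant term, because $p<n$.
\end{rem}

\section{\label{cech}The Cech picture}

Choose a good open cover of $M$. Let $(K,D)$ be its Cech-de Rham complex, and $K_p$ the quotient by the forms of degree greater than $p$. After choosing logarithms of the transition functions, an $n$-bundle with $p$-connection $(\G,\A)$ is an element $\bar A\in K_p^n$ such that $D\bar A=-z$ for an integer-valued Cech cocycle $z$. Using partitions of unity we extend $\bar A$ to a full connection $A\in K^n$, so that
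\begin{equation}
DA=H-z
\end{equation}
for a closed global $(n+1)$-form $H$. The class $[H]=[z]\in H^{n+1}(M,\R)$ is the \emph{real Dixmier-Douady class}.

\begin{definition}
The dg Lie algebra $\LL_{(\G,\A)}$ has $K_p^{n-1-i}$ in degree $-i<0$, and in degree zero it has
\[
\{(v,a)\in\X(M)\oplus K_p^{n-1}: Da=\pounds_v\bar A\}.
\]
The differential is $D$. The non-zero brackets are $[(v,a),(w,b)]=([v,w],\pounds_vb-\pounds_wa)$ and, for $u$ of negative degree, $[(v,a),u]=\pounds_vu$.
\end{definition}

For $n=2$ and $p=0,1$ these are Collier's algebras $\LL_{g_{ijk}}$ and $\LL_{(g_{ijk},A_{ij})}$, up to signs and factors of $2\pi i$. For $p=n$ the same definition is used in \cite{FRS}.

\begin{theorem}\label{cech thm}
The formula $(\xi,\beta)\mapsto(\xi,\beta+\pr(e^\iota-1)A)$ defines a quasi-isomorphism $\SH^p_H\to\LL_{(\G,\A)}$ over $\X(M)$. For fixed $A$, these maps commute with the forgetful maps that lower $p$.
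\end{theorem}
\begin{proof}
Let $\tilde\LL=\X(M)\ltimes K_p[n-1]$, with differential $(v,a)\mapsto(0,Da-\pounds_v\bar A)$. Then $\LL_{(\G,\A)}$ is the subalgebra of $\tilde\LL$ formed by the elements of negative degree and the cocycles of degree zero. The defining equation of $\tilde\LL$ is $\dd\beta=-\pounds\bar A$, where now $\dd=Q+\pounds+D$.

Lemma \ref{cartan} holds in $K$, and $\iota z=0$. Thus $\dd(e^\iota A)=e^\iota H-z$, while $\dd A=H-z+\pounds A$. Since $\pr H=0$, we obtain
\[
\dd\,\pr(e^\iota-1)A=\kappa(H)-\pounds\bar A .
\]
Together with (\ref{S eq}), this shows that the formula is a morphism $\SH^p_H\to\tilde\LL$.

Its linear part is the identity on the quotient $\X(M)$. On the kernel it is the inclusion $\Omega^{\leq p}(M)\to K_p$, which is a quasi-isomorphism because sheaves of forms are fine. So the morphism is a quasi-isomorphism, and $\tilde\LL$ has no cohomology in positive degrees. Hence $\LL_{(\G,\A)}\subset\tilde\LL$ is a quasi-isomorphism as well. Finally, the morphism takes values in $\LL_{(\G,\A)}$: its linear part is a chain map from a complex in degrees $\leq0$, and its other components take values in negative degrees. The last assertion is clear from the formula.
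\end{proof}

\section{\label{courant}The higher Courant algebroid associated to $(\G,\A)$}

In this section $p=n-1$. Let $\mathfrak a$ be the semidirect product of the graded Lie algebra of operators spanned by $d$, $\pounds_v$ and $\iota_v$ with the abelian algebra $\Omega(M)[n]$. For a closed $(n+1)$-form $H$, the operator $\delta=[d-H,\cdot\,]$ is a differential on $\mathfrak a$. We have
\[
\mathfrak a^{-1}=\Gamma(TM\oplus\Lambda^{n-1}T^*M),\qquad \mathfrak a^{-i}=\Omega^{n-i}(M)\quad(i\geq2).
\]
The derived bracket on $\mathfrak a^{-1}$ is the twisted Dorfman bracket
\[
[\delta(v+a),w+b]=[v,w]+\pounds_vb-\iota_wda+\iota_w\iota_vH .
\]
This is the \emph{higher Courant algebroid} $E_H$. When $H$ is the curvature of $A$, it is the algebroid associated to $(\G,\A)$, written in the splitting given by the top component of $A$ \cite{Co,BMNS}.

\begin{definition}[\cite{Ge,Za}]
The Lie $n$-algebra $L_{E_H}$ is $\mathfrak a^{<0}[-1]$. Write its generic element as $x=\iota+\alpha$, of total degree zero in $\mathfrak a$, and let $y$ be the component of $\delta x$ with values in $\mathfrak a^0$. Then
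\begin{equation}\label{getzler}
Qx=-\delta x+\frac{\ad x}{e^{\ad x}-1}\,y .
\end{equation}
\end{definition}

Expanding (\ref{getzler}) gives Getzler's higher derived brackets, whose coefficients are Bernoulli numbers. We have normalized the signs so that $n=2$ gives the algebra of \cite{RW}. The next proof also verifies that $Q^2=0$.

\begin{theorem}\label{courant thm}
The formula
\[
(\xi,\alpha)\mapsto(\xi,\beta),\qquad\beta=\frac{e^\iota-1}{\iota}\,\alpha=\sum_{k\geq0}\frac{\iota^k\alpha}{(k+1)!},
\]
is an isomorphism of $L_\infty$-algebras $L_{E_H}\to\SH^{n-1}_H$. Consequently (\ref{intro map}) is a quasi-isomorphism $L_{E_H}\to\LL_{(\G,\A)}$ over $\X(M)$.
\end{theorem}
\begin{proof}
We have $y=-\pounds+\gamma$, where $\gamma$ takes values in $n$-forms. Modulo forms, (\ref{getzler}) reads $Q\iota=\frac12[\iota,\pounds]$, that is, $Q\xi=-\frac12[\xi,\xi]$.

Adjoin the derivation $Q$ to the graded Lie algebra of $\mathfrak a$-valued formal functions, and put $\Delta=Q+d-H$. Since $[x,\Delta]=-(Qx+\delta x)$, equation (\ref{getzler}) gives
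\[
e^{\ad x}\Delta=\Delta-\frac{e^{\ad x}-1}{\ad x}(Qx+\delta x)=\Delta-y=\dd-H-\gamma .
\]
In a semidirect product with an abelian ideal, $e^{\ad(\iota+\alpha)}=e^{\ad\beta}e^{\ad\iota}$ with $\beta$ as in the statement. By lemma \ref{cartan} we therefore also have
\[
e^{\ad x}\Delta=e^{\ad\beta}(\dd-e^\iota H)=\dd-e^\iota H-\dd\beta .
\]
Hence $\dd\beta+e^\iota H=H+\gamma$. The right side has form degree at least $n$, so applying $\pr$ gives (\ref{S eq}). The map is invertible because its linear part is the identity. Composing with theorem \ref{cech thm} gives (\ref{intro map}).
\end{proof}

\begin{rem}
For $n=2$, the linear part of (\ref{intro map}) is Collier's horizontal lift, and the quadratic part is his homotopy $\pm\frac12(\iota_vb-\iota_wa)$. The computation above is guided by the description of Getzler's algebra as a homotopy fibre \cite{FM,Ge}. A different semidirect product description, using representations up to homotopy, is given in \cite{SZ}.
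\end{rem}

\section{\label{pont}Pontryagin classes and splittings}

Fix a Riemannian metric on $M$, with Levi-Civita connection $\nabla$ and curvature $R$. For $1\leq i\leq m$ let $c_i$ be a generator of degree $2i$ and weight $i$, and let $h_i$ be a generator of degree $2i-1$ and weight zero. Forms have weight zero.

\begin{definition}
For $U\subset M$ open, let
\[
\W_p(U)=\Omega(U)\otimes\Lambda(h_1,\dots,h_m)\otimes\R[c_1,\dots,c_m]/(\text{weight}>p),
\]
with $dc_i=0$ and $dh_i=c_i-\tr R^i$. We define $I_p(M)$ to be the kernel of $H^*(M,\R)\to H^*(\W_p(M))$.
\end{definition}

We now extend $\kappa$ to $\W_p$. The $C(\X(M);\Omega(M))$-module of cochains with values in $\Omega(M;TM)$ carries two connections compatible with $\dd$:
\[
\nabla_0=e^\iota(Q+\nabla)e^{-\iota},\qquad\nabla_1=Q+\pounds+\nabla .
\]
Evaluating on a section of $TM$ shows that $\theta=\nabla_1-\nabla_0$ equals $-\nabla\xi$. The curvatures are $F_0=e^\iota R$ and $F_1=[\pounds,\nabla]+R$. The curvature of $\nabla_0+s\theta$ is
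\begin{equation}\label{Fs}
F_s=(1-s)F_0+sF_1+(s^2-s)\theta^2 .
\end{equation}
By the Chern-Weil transgression formula, the assignments
\begin{equation}\label{chi}
\chi(\omega)=e^\iota\omega,\qquad\chi(c_i)=\tr F_1^i,\qquad\chi(h_i)=i\int_0^1\tr(\theta F_s^{i-1})\,ds
\end{equation}
commute with the differentials. Since $F_1$ has form degree at least one, elements of weight $q$ go to cochains of form degree at least $q$. We obtain maps of dg algebras
\[
\chi:\W_p(U)\to C(\X(U);\Omega^{\leq p}(U))
\]
which extend $\kappa$ and are given by the same differential operators for all $U$.

Let $\E^q(U)$ be the space of compactly supported smooth sections of $\Lambda^qTM\otimes|\det T^*M|$ over $U$, and let $\hat\Omega^q(U)\supset\Omega^q(U)$ be its algebraic dual. The operators $d$ and $\pounds_v$ extend to $\hat\Omega$ by transposition. Writing $\X_c$ for compactly supported vector fields, we put
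\[
\C_p(U)=C(\X_c(U);\hat\Omega^{\leq p}(U)).
\]
Extension by zero makes $\C_p$ a presheaf of complexes, and $\chi$ induces a map of presheaves $\W_p\to\C_p$.

\begin{theorem}\label{comparison}
Let $p\leq m$. For every open $U\subset M$, the map $H^j(\W_p(U))\to H^j(\C_p(U))$ is bijective for $j<m$ and injective for $j=m$. Equivalently, the cone of $\chi$ is acyclic in degrees $\leq m-1$.
\end{theorem}

The proof is given in the appendix.

\begin{theorem}\label{split thm}
For a closed $(n+1)$-form $H$, the following are equivalent:
\begin{enumerate}
\item[(1)] the projection $\SH^p_H\to\X(M)$ has a right inverse as an $L_\infty$-morphism;
\item[(2)] $\kappa(H)$ is exact in $C(\X(M);\Omega^{\leq p}(M))$;
\item[(3)] $[H]\in I_p(M)$.
\end{enumerate}
If $H$ is the curvature of a connection extending $\A$, then (1) holds if and only if it holds for $\LL_{(\G,\A)}$.
\end{theorem}
\begin{proof}
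The equivalence of (1) and (2) and the last assertion follow from remark \ref{over} and theorem \ref{cech thm}. Applying $\chi$ shows that (3) implies (2). Suppose that (2) holds. We may assume $n+1\leq m$, since otherwise $H=0$. Then $\chi(H)$ is exact in $\C_p(M)$, so $H$ is exact in $\W_p(M)$ by theorem \ref{comparison}.
\end{proof}

In particular $I_p^{n+1}(M)$ does not depend on the metric. Let $\mathcal P_p(M)\subset H^*(M,\R)$ be the ideal generated by the monomials in the Pontryagin classes of $M$ that have degree greater than $2p$.

\begin{proposition}\label{ideal prop}
Put $r=\lfloor p/2\rfloor$.
\begin{enumerate}
\item[(1)] $\mathcal P_p(M)\subset I_p(M)$, with equality if $M$ is formal.
\item[(2)] $I_p^j(M)=0$ for $j\leq4r+3$.
\item[(3)] For each $j\geq4r+4$ there is a closed manifold with $I_p^j(M)=H^j(M,\R)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In $\W_p(M)$, a monomial in the forms $\tr R^i$ is cohomologous to the same monomial in the $c_i$. The latter is zero if its degree exceeds $2p$. This gives the inclusion.

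The definition of $\W_p$ makes sense for any commutative dg algebra with chosen cocycles in place of $\tr R^i$. Changing these by coboundaries gives an isomorphic algebra. A quasi-isomorphism of the underlying algebras induces one of the algebras $\W_p$, as one sees by filtering by the number of factors $h_i$. So for formal $M$ we may replace $\Omega(M)$ by $H^*(M,\R)$. Then $h_i\mapsto0$, $c_i\mapsto[\tr R^i]$ defines a map of dg algebras to $H^*(M,\R)/\mathcal P_p(M)$, which gives the reverse inclusion.

(2) Since $\tr R^i=0$ for odd $i$, a non-zero monomial in these forms of degree greater than $2p$ has degree at least $4r+4$. So $h_i\mapsto0$, $c_i\mapsto\tr R^i$ defines a map of dg algebras $\W_p(M)\to\Omega^{\leq4r+3}(M)$. The composite $\Omega(M)\to\Omega^{\leq4r+3}(M)$ is injective on cohomology in degrees $\leq4r+3$.

(3) Take $M=\mathbb{CP}^{2r+2}\times(S^1)^{j-4r-4}$. Its top class is a multiple of $p_1^{r+1}$, which has degree $4r+4>2p$.
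\end{proof}

Parts (2) and (3) prove (\ref{intro range}). The next example shows that $I_p(M)$ cannot be replaced by $\mathcal P_p(M)$ in our theorems.

\begin{ex}
Let $Z$ be the space obtained from $BSO(5)\times K(\Z,3)$ by killing $ap_1$ and $ap_2$, where $a$ is the class of degree $3$. Its Sullivan model is $\Lambda(p_1,p_2,a,u,v)$, with $du=ap_1$ and $dv=ap_2$. The cocycle $\omega=up_2-vp_1$ of degree $14$ is not exact, since all coboundaries are divisible by $a$. Its class is not in the ideal $(p_1,p_2)$, since $H^6(Z,\R)=H^{10}(Z,\R)=0$. But in any dg algebra in which $p_1=dh$ and $p_2=dh'$, we have $\omega=d(uh'-vh+ahh')$.

Thicken a finite $15$-skeleton of $Z$ to an open subset of Euclidean space, and let $M$ be the total space of the tautological bundle over it. The Pontryagin classes of $M$ are $p_1$ and $p_2$, so $[\omega]$ lies in $I_0(M)$ but not in $\mathcal P_0(M)$.
\end{ex}

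\section{\label{classification}Recovering the gerbe from its symmetries}

A general morphism between our algebras is non-linear in $\beta$ and need not be local. We first show that its effect on the characteristic class is nevertheless multiplication by a constant.

\begin{theorem}\label{mor thm}
Let $M$ be connected, and let $H$ and $H'$ be closed $(n+1)$-forms. There is a morphism $\SH^p_H\to\SH^p_{H'}$ over $\X(M)$ if and only if $[H']-\lambda[H]\in I_p(M)$ for some $\lambda\in\R$. If this holds with $\lambda\neq0$, the morphism can be taken to be an isomorphism.
\end{theorem}
\begin{proof}
Suppose $[H']-\lambda[H]\in I_p(M)$. By theorem \ref{split thm}, $\lambda\kappa(H)-\kappa(H')=\dd b$ for some $b$. Then $(\xi,\beta)\mapsto(\xi,\lambda\beta+b(\xi))$ is a morphism, and it is invertible if $\lambda\neq0$.

Conversely, let $(\xi,\beta)\mapsto(\xi,\phi(\xi,\beta))$ be a morphism. If $[H]\in I_p(M)$, then $\SH^p_H$ splits. Hence so does $\SH^p_{H'}$, and $[H']\in I_p(M)$. If $[H]\notin I_p(M)$ and $m\leq n+1$, then $[H]$ spans $H^{n+1}(M,\R)$. We may therefore assume that $m\geq n+2$.

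\emph{Step 1: transport of primitives.} Let $B$ be a primitive of $H$ on an open set $U$. Every component of $\kappa(B)$ has at least one vector field argument, since $p<n$. On $\X_c(U)$ this cochain therefore takes values in compactly supported forms on $U$, which we extend by zero to $M$. By remark \ref{over}, $-\kappa(B)$ defines a morphism $\X_c(U)\to\SH^p_H$. Composing with the given morphism and restricting values to $U$, we obtain
\[
b_B=-\phi(\xi,-\kappa(B))\in\C_p^n(U),\qquad\dd b_B=\kappa(H').
\]
This construction commutes with restriction to smaller open sets. It is polynomial in $B$, of degree at most $n$.

\emph{Step 2: two obstruction cocycles.} Triangulate $M$ smoothly and orient the simplices. For a subcomplex $Y$ and a presheaf of complexes $\mathcal F$, let $\mathcal F(Y)$ be the direct limit over the neighborhoods of $Y$. For $Y'\subset Y$, let $H^*(Y,Y';\mathcal F)$ be the cohomology of $\mathcal F(Y)\oplus\mathcal F(Y')[-1]$, with differential $(a,b)\mapsto(da,a|_{Y'}-db)$. For $\mathcal F=\Omega$ this is $H^*(Y,Y';\R)$.

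If $H^j(Y,Y';\R)=0$ for $j\leq n$, then both maps
\begin{equation}\label{rel iso}
H^{n+1}(Y,Y';\R)\to H^{n+1}(Y,Y';\W_p)\to H^{n+1}(Y,Y';\C_p)
\end{equation}
are bijective. For the first, $\W_p/\Omega$ has a finite filtration with quotients $\Omega[-s]$, $s\geq1$, so its relative cohomology vanishes in degrees $\leq n+1$. For the second, use theorem \ref{comparison} and $n+1\leq m-1$.

Let $X$ be the $n$-skeleton. Then (\ref{rel iso}) applies to $(M,X)$, and to $(\sigma,\partial\sigma)$ for each $(n+1)$-simplex $\sigma$. The group $H^{n+1}(M,X;\R)$ is the space of simplicial $(n+1)$-cocycles, and the value of a cocycle on $\sigma$ is its restriction to $(\sigma,\partial\sigma)$.

Since $H^{n+1}(X,\R)=0$, the form $H$ has a primitive $B$ near $X$. Let $o(B)$ be the cocycle given by the pair $(H,B)$, so that
\[
o(B)(\sigma)=\int_\sigma H-\int_{\partial\sigma}B .
\]
Let $f(B)$ be the cocycle corresponding under (\ref{rel iso}) to the pair $(\kappa(H'),b_B)$. These have the following properties.
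\begin{enumerate}
\item[(a)] $[o(B)]=[H]$ and $[f(B)]-[H']\in I_p(M)$. Indeed, $[f(B)]$ and $[H']$ have the same image in $H^{n+1}(\C_p(M))$, and theorem \ref{comparison} applies.
\item[(b)] $f(B)(\sigma)$ depends only on the germ of $B$ along $\partial\sigma$, and it does so polynomially. This follows from step 1.
\item[(c)] If $o(B)(\sigma)=0$, then $f(B)(\sigma)=0$. Indeed, take a primitive $B_\sigma$ of $H$ near $\sigma$. Then $B-B_\sigma$ has period zero on $\partial\sigma$, so it equals $da$ near $\partial\sigma$. After cutting off $a$, the form $\tilde B=B_\sigma+da$ is a primitive near $\sigma$ which agrees with $B$ near $\partial\sigma$. On $(\sigma,\partial\sigma)$, the pair $(\kappa(H'),b_B)$ is the coboundary of $(b_{\tilde B},0)$.
\end{enumerate}

\emph{Step 3: the two cocycles are proportional.} For each $n$-simplex $\tau$, choose a germ $\gamma_\tau$ of a closed $n$-form along $X$ which has integral one over $\tau$ and vanishes near the other $n$-simplices. For instance, pull back a bump form from the interior of $\tau$. For a finitely supported $n$-cochain $x$, put $B_x=B+\sum x_\tau\gamma_\tau$, so that $o(B_x)=o(B)-\delta x$. By (b), $f_\sigma(x)=f(B_x)(\sigma)$ is a polynomial in the $n+2$ variables $x_\tau$ with $\tau\subset\sigma$. Put
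\[
g_{\sigma\tau}=[\sigma:\tau]\,\frac{\partial f_\sigma}{\partial x_\tau},
\]
where $[\sigma:\tau]=\pm1$ is the incidence number.

Let $\rho$ be an $(n+2)$-simplex containing $\sigma$, and let $\sigma'$ be the other facet of $\rho$ containing $\tau$. Differentiating the cocycle condition $f(B_x)(\partial\rho)=0$ with respect to $x_\tau$ gives
\begin{equation}\label{adjacent}
g_{\sigma\tau}=g_{\sigma'\tau}.
\end{equation}
Since $\sigma\cap\sigma'=\tau$, it follows that $g_{\sigma\tau}$ depends on $x_\tau$ alone.

By (c), $f_\sigma$ vanishes on the hyperplane $\delta x(\sigma)=o(B)(\sigma)$. On this hyperplane we therefore have $g_{\sigma\tau}(x_\tau)=g_{\sigma\tau'}(x_{\tau'})$ for any two facets $\tau,\tau'$ of $\sigma$. There are at least three facets, so $x_\tau$ and $x_{\tau'}$ can be prescribed independently on the hyperplane. Hence all the $g_{\sigma\tau}$ equal one constant $-\lambda_\sigma$, and $f_\sigma(x)=\lambda_\sigma\,o(B_x)(\sigma)$.

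By (\ref{adjacent}), $\lambda_\sigma=\lambda_{\sigma'}$ whenever $\sigma$ and $\sigma'$ are facets of a common $(n+2)$-simplex. So $\lambda_\sigma$ is constant within each $m$-simplex. Any two $m$-simplices are joined by a chain in which neighbors share an $(m-1)$-face, and such a face contains an $(n+1)$-simplex. Thus $\lambda_\sigma=\lambda$ is independent of $\sigma$, and $f(B)=\lambda\,o(B)$. The theorem now follows from (a).
\end{proof}

To pass to abstract quasi-isomorphisms we use the theorem of Shanks and Pursell, in the form proved in \cite{Gr}: every isomorphism of Lie algebras $\X(M)\to\X(M')$ is induced by a diffeomorphism.

\begin{theorem}\label{class thm}
Let $H$ and $H'$ be closed $(n+1)$-forms on connected manifolds $M$ and $M'$. Then $\SH^p_H$ and $\SH^p_{H'}$ are quasi-isomorphic if and only if there are a diffeomorphism $\varphi:M\to M'$ and a real number $\lambda\neq0$ with
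\[
\varphi^*[H']-\lambda[H]\in I_p(M).
\]
The same criterion holds for the symmetry algebras of two $n$-bundles with $p$-connection whose real Dixmier-Douady classes are $[H]$ and $[H']$.
\end{theorem}
\begin{proof}
The condition is sufficient by theorem \ref{mor thm}.

For necessity, note that $\X(M)$ has no non-zero abelian ideal. An element $v$ of such an ideal satisfies $[v,[v,w]]=0$ for all $w$. This fails near a point where $v=\partial_1$, as one sees by taking $w=(x^1)^2\partial_1$ there. Now $H^0(\SH^p_H)\to\X(M)$ is surjective with abelian kernel, so this kernel is the largest abelian ideal of $H^0(\SH^p_H)$. A quasi-isomorphism therefore induces an isomorphism $\X(M)\to\X(M')$, which comes from a diffeomorphism $\varphi$.

Identify $M'$ with $M$ by $\varphi$. By remark \ref{over}, the quasi-isomorphism and a quasi-inverse both lie over $\X(M)$. By theorem \ref{mor thm}, each of $[H]$ and $[H']$ is a multiple of the other modulo $I_p(M)$. Either both are zero modulo $I_p(M)$, and we take $\lambda=1$, or the multiple is non-zero. The last assertion follows from theorem \ref{cech thm}.
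\end{proof}

The inequality in (\ref{intro range}) holds for $p=n-1$. Together with theorem \ref{courant thm}, this gives Collier's theorem and its converse in every degree.

\begin{corollary}
Let $(\G,\A)$ be an $n$-bundle with $(n-1)$-connection over a connected manifold $M$, and let $E_{H'}$ be a higher Courant algebroid over a connected manifold $M'$, where $H'$ is any closed $(n+1)$-form. Then $L_{E_{H'}}\simeq\LL_{(\G,\A)}$ if and only if some diffeomorphism $M\to M'$ pulls $[H']$ back to the real Dixmier-Douady class of $\G$ times a non-zero constant.
\end{corollary}

\appendix
\section{Appendix}

In this appendix we prove theorem \ref{comparison}. Let $V=\R^m$, and let $\w$ be the Lie algebra of polynomial vector fields on $V$. Let $\w_0\supset\w_1$ be the subalgebras of fields vanishing at the origin to first and to second order, so that $\w_0=\gl(V)\ltimes\w_1$.

We use two results of Gelfand and Fuks \cite[\S2.2]{Fu}. They are stated there for formal vector fields. The polynomial versions are the same, because the homology is concentrated in weight zero for the Euler field.
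\begin{enumerate}
\item[(GF1)] $H_a(\w)=0$ for $1\leq a\leq2m$.
\item[(GF2)] Consider the cochains $\vartheta(\eta)=\partial\eta(0)\in\gl(V)$ and $\Theta(\eta)=d(\partial\eta)(0)\in V^*\otimes\gl(V)$ on $\w_0$. Then $h_i\mapsto\tr\vartheta^{2i-1}$, $c_i\mapsto\tr\Theta^i$ identifies the weight $q$ part of $\Lambda(h)\otimes\R[c]$ with $H^*(\w_0;\Lambda^qV^*)$, for $0\leq q\leq m$.
\end{enumerate}

\subsection{A vanishing theorem}

Let $\D_k$ be the Weyl algebra of polynomial differential operators in $k$ vector variables $u_1,\dots,u_k\in V$. For a left $\D_k$-module $P$, put
\[
T(P)=\Lambda^qV\otimes V^{\otimes k}\otimes P .
\]
An element $\eta\in\w_0$ acts on $\Lambda^qV$ through its linear part. It acts on $V^{\otimes k}\otimes P$ by the operator $\sum_a\big(\eta(u_a)\cdot\partial_{u_a}-\partial\eta(u_a)_{(a)}\big)$, where the subscript indicates the $a$-th factor $V$. Thus $T(\R[u])=\Lambda^qV\otimes\w^{\otimes k}$. The aim of this subsection is the following statement.

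\begin{proposition}\label{vanishing}
If $k\geq1$ and $i+k+q\leq m-1$, then $H_i(\w_0;T(P))=0$ for every $\D_k$-module $P$.
\end{proposition}

We first treat modules on which a coordinate is invertible, using a central element of Capelli type.

\begin{lemma}\label{capelli}
Let $V'=\R^\ell$ with $\ell>r\geq0$, and let $P'$ be a module over the Weyl algebra of $(V')^r$. Let $\gl(V')$ act on $P'$ by the diagonal linear vector fields. Then $H_*(\gl(V');\det V'\otimes V'^{\otimes s}\otimes P')=0$ for all $s\geq0$.
\end{lemma}
\begin{proof}
Use the basis $E_{ij}=z^i\partial_j$, so that $V'$ has weights $-e_i$. By the Harish-Chandra isomorphism there is a central element $Z\in U(\gl(V'))$ which acts on the module of highest weight $\mu$ by
\[
\prod_{a=1}^{s+1}\prod_{i=1}^\ell(\mu_i+\ell-i+a).
\]
This number is non-zero for $\mu=0$.

The highest weights occurring in the polynomials on $(V')^r$ are partitions with at most $r$ parts, so their last entry is zero. After tensoring with $\det V'\otimes V'^{\otimes s}$, every highest weight satisfies $-s-1\leq\mu_\ell\leq-1$. Hence $Z$ annihilates this tensor product. The Weyl algebra acts faithfully on polynomials, so $Z$ is zero as a matrix of differential operators. It therefore annihilates $\det V'\otimes V'^{\otimes s}\otimes P'$ for every $P'$.

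A central element acts on $\mathrm{Tor}^{U(\gl(V'))}(\R,-)$ in the same way through either argument. So the homology vanishes.
\end{proof}

\begin{lemma}\label{off diagonal}
If one of the coordinates $u_a^j$ is invertible on $P$, then $H_i(\w_0;T(P))=0$ for $i+k\leq m-1$.
\end{lemma}
\begin{proof}
Write $V=\R\oplus V'$ with coordinates $(t,z)$, and $u_a=(t_a,z_a)$. We may assume that $t_1$ is invertible on $P$. Let $\mathfrak u\cong V'$ be the span of the fields $t\partial_{z^j}$, and let $\h=\gl(V')\ltimes\mathfrak u\subset\w_0$. By the Hochschild-Serre spectral sequence of the subalgebra $\h$, it suffices to show that
\[
H_*(\h;\Lambda^j(\w_0/\h)\otimes T(P))=0\qquad\text{for }j+k\leq m-1 .
\]
The elements of $\h$ are linear, so the coefficient module is the tensor product of the $\h$-modules $P$ and $\Lambda^j(\w_0/\h)\otimes\Lambda^qV\otimes V^{\otimes k}$. The latter is a direct sum of finite-dimensional modules. On each of their composition factors $\mathfrak u$ acts trivially, and each factor is a $\gl(V')$-summand of
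\[
F=V'^{\otimes s}\otimes\R[(V')^j]
\]
for some $s$. So it suffices to prove that $H_*(\h;F\otimes P)=0$, with $\mathfrak u$ acting trivially on $F$.

Use the coordinates $t_a$, $w=z_1/t_1$ and $v_a=z_a-t_aw$ for $a\geq2$. Then $\mathfrak u$ acts by the derivatives $\partial/\partial w^j$, and $\gl(V')$ acts by the diagonal linear vector fields in $w,v_2,\dots,v_k$. The complex $C_*(\mathfrak u;P)$ is $\det V'$ tensored with the de Rham complex of $P$ in the variable $w$. By Cartan's formula, Lie derivatives in $w$ act trivially on the cohomology of that complex. Hence $H_b(\mathfrak u;P)=\det V'\otimes P_b$, where $P_b$ is a module over the Weyl algebra in $v_2,\dots,v_k$, and $\gl(V')$ acts on $P_b$ through that algebra.

Lemma \ref{capelli}, with $r=j+k-1<m-1=\ell$, gives $H_*(\gl(V');F\otimes H_b(\mathfrak u;P))=0$. The spectral sequence of the ideal $\mathfrak u\subset\h$ completes the proof.
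\end{proof}

Next we treat $P=\R[u]$. The description of the complex by graphs follows Markl \cite{Ma}.

\begin{lemma}\label{graphs}
If $k\geq1$ and $i+k+q\leq m-1$, then $H_i(\w_0;\Lambda^qV\otimes\w^{\otimes k})=0$.
\end{lemma}
\begin{proof}
We may replace $\Lambda^qV$ by $V^{\otimes q}$. All the modules involved are sums of finite-dimensional simple $\gl(V)$-modules. By the spectral sequence of the ideal $\w_1$, it suffices to show that the complex of $\gl(V)$-invariant functionals
\[
\Lambda^i\w_1\otimes\w^{\otimes k}\otimes V^{\otimes q}\to\R
\]
is exact in the stated range.

By invariant theory, these functionals are spanned by complete contractions of Taylor coefficients. Such a contraction is a directed graph, possibly with loops, in which every vertex has exactly one outgoing edge. The vertices are:
\begin{itemize}
\item $i$ white vertices, ordered up to sign, each with at least two incoming edges;
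\item $k$ labelled black vertices, with any number of incoming edges;
\item $q$ labelled legs, with no incoming edges.
\end{itemize}
A graph with an automorphism that permutes the white vertices oddly counts as zero. The remaining graphs are linearly independent when the number of edges $i+k+q$ is at most $m$.

By the Leibniz rule for $[\eta,\zeta]=\eta\cdot\partial\zeta-\zeta\cdot\partial\eta$, the differential is a signed sum of vertex splittings. A white vertex is replaced by an edge joining two white vertices. A black vertex is replaced by an edge, in either direction, joining it to a new white vertex. The incoming edges are distributed in all allowed ways. Let $G(k,q)$ be the abstract complex of graphs with this differential. It agrees with our complex in degrees $i\leq m-k-q$, so it suffices to show that $G(k,q)$ is acyclic for $k\geq1$.

Let $\bullet$ be the last black vertex, and write $G(k,q)=G_1\oplus G_2\oplus G_3$ as follows. In $G_1$, the vertex $\bullet$ has an incoming edge. In $G_2$ it has none, and it points to a white vertex. In $G_3$ it has none, and it points to a black vertex.

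A black vertex without incoming edges cannot be split, so $G_2$ is a subcomplex. The differential leaves $G_1$ in only one way: split $\bullet$ so that it points to a new white vertex, which receives all its incoming edges. This operation is a bijection, up to sign, from the basis of $G_1$ to that of $G_2$. Its inverse contracts the outgoing edge of $\bullet$. Hence $G_1\oplus G_2$ is an acyclic subcomplex.

In the quotient complex $G_3$, the edge from $\bullet$ stays attached to the same black vertex. Deleting $\bullet$ and its edge identifies $G_3$ with $k-1$ copies of $G(k-1,q)$. This is zero for $k=1$, and the claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of proposition \ref{vanishing}]
The complex $\K=C_*(\w_0;T(\D_k))$ consists of free right $\D_k$-modules, and $C_*(\w_0;T(P))=\K\otimes_{\D_k}P$. So it suffices to show that $H_i(\K)=0$ for $i\leq m-1-k-q$. We use induction on $i$. Put $Y=H_i(\K)$. Since the lower homology of $\K$ vanishes,
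\[
H_i(\w_0;T(P))=Y\otimes_{\D_k}P\qquad\text{for all }P .
\]
Take for $P$ the localization of $\D_k$ at a coordinate $u_a^j$. Lemma \ref{off diagonal} shows that this coordinate acts locally nilpotently on $Y$. As this holds for every coordinate, Kashiwara's lemma gives $Y\cong Y_0\otimes\R[\partial_u]$, where $Y_0$ is their joint kernel. Hence $Y\otimes_{\D_k}\R[u]\cong Y_0$. This space is zero by lemma \ref{graphs}, so $Y=0$.
\end{proof}

\subsection{Open subsets of Euclidean space}

Let $U\subset V$ be open, with an arbitrary metric, and put $\g=\X_c(U)$ and $\E^q=\E^q(U)$. For $k\geq0$ we have
\[
N:=\E^q\otimes\g^{\otimes k}=\Lambda^qV\otimes V^{\otimes k}\otimes P,\qquad P=C_c^\infty(U)^{\otimes(k+1)} .
\]
Let $x$ be the variable in the first factor of $P$, and $y_1,\dots,y_k$ the variables in the others. Then $P$ is a $\D_k$-module via $u_a=y_a-x$ and $\partial_{u_a}=\partial_{y_a}$.

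\begin{lemma}\label{recenter}
There is an isomorphism $C(\w;N^*)\cong C(V\times\w_0;N^*)$, where $V$ acts by translations and $\w_0$ acts on $N=T(P)$ as above.
\end{lemma}
\begin{proof}
The actions of $\w$ and $\R[x]$ on $N^*$ satisfy the Leibniz rule. So $C(\w;N^*)$ is the complex of $\R[x]$-multilinear cochains of the Lie-Rinehart algebra $\R[x]\otimes\w$. We view an element of this algebra as a polynomial map $\zeta(x,y)$ with values in $V$. The bracket is that of the vector fields $\zeta(x,x)\cdot\partial_x+\zeta(x,y)\cdot\partial_y$.

The constant maps and the maps $\eta(y-x)$ with $\eta\in\w_0$ form a Lie subalgebra $V\times\w_0$. A basis of it is an $\R[x]$-basis of $\R[x]\otimes\w$, which gives the isomorphism.

It remains to identify the action on $N$. Write $\eta(y-x)=\sum f_\nu(x)\eta_\nu(y)$. This element acts by $\sum\pounds_{\eta_\nu}\circ f_\nu(x)$. On the $a$-th factor $\g$, this is the Lie derivative along $\eta(y_a-x)$. On $\E^q$, the operator $\pounds_\zeta$ is $\sum_j\partial_j\circ\zeta^j$ plus the action of $-\partial\zeta$ on $\Lambda^qV$. Since $\eta(0)=0$, only the action of the linear part of $\eta$ on $\Lambda^qV$ remains.
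\end{proof}

\begin{proof}[Proof of theorem \ref{comparison} for $U\subset V$]
Filter $\W_p(U)$ by weight and $\C_p(U)$ by form degree. It suffices to prove the assertion for each graded piece
\[
\chi_q:\W^{(q)}=\Omega(U)\otimes\Lambda(h)\otimes\R[c]_q\longrightarrow C(\g;\hat\Omega^q(U))[-q],\qquad q\leq p .
\]
Here $dh_i=-\tr R^i$ in $\W^{(q)}$. Let $\g^+=\w\ltimes\g$, which maps to $\X(U)$ by addition. Then $\chi_q$ lifts to $C(\g^+;\hat\Omega^q(U))[-q]$. We establish three facts.

(i) \emph{Restriction from $\g^+$ to $\g$ is bijective on cohomology in degrees $\leq m$.} On any given chain in $C_*(\g;\E^q)$, an element of $\w$ acts in the same way as some element of $\g$. So $\w$ acts trivially on $H_*(\g;\E^q)$. The spectral sequence of the ideal $\g$ therefore has $E^2_{ab}=H_a(\w)\otimes H_b(\g;\E^q)$. By (GF1), $H_b(\g;\E^q)\to H_b(\g^+;\E^q)$ is bijective for $b\leq2m-1$. Now dualize.

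(ii) \emph{The kernel of restriction from $\g^+$ to $\w$ is acyclic in total degrees $\leq m-1$.} This kernel is dual to $C_*(\g^+;\E^q)/C_*(\w;\E^q)$. Filter the latter by the number $k\geq1$ of factors in $\g$. The graded pieces are the complexes $C_*(\w;\E^q\otimes\Lambda^k\g)$, shifted by $k$. By lemma \ref{recenter}, the spectral sequence of the ideal $\w_0\subset V\times\w_0$, and proposition \ref{vanishing}, these have no homology in the degrees $i$ with $i+k+q\leq m-1$.

(iii) \emph{The composite $\W^{(q)}\to C(\w;\hat\Omega^q(U))[-q]$ is a quasi-isomorphism.} Apply lemma \ref{recenter} with $k=0$. Filter the target by the number of arguments from $V$, and the source by the degree in $\Omega(U)$. The map respects these filtrations, because contraction with a field vanishing at $x$ gives zero at $x$. The $E_1$ terms are
\[
\Omega(U)\otimes\Lambda(h)\otimes\R[c]_q\qquad\text{and}\qquad\hat\Omega(U)\otimes H^*(\w_0;\Lambda^qV^*),
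\]
with the de Rham differentials.

To compute the map between them, evaluate (\ref{chi}) at a point $x$, on fields vanishing at $x$. There $\theta=-\vartheta$, and $F_0$ and $F_1$ have no component of form degree zero. By (\ref{Fs}), the component of $\chi(h_i)$ of form degree zero is a non-zero constant times $\tr\vartheta^{2i-1}$. The component of $F_1$ of form degree one is $\pm\Theta$ plus the $\w_0$-coboundary of the Christoffel symbols at $x$. So the leading component of $\chi(c_i)$ is cohomologous to $\pm\tr\Theta^i$.

By (GF2), the map on $E_1$ is the inclusion $\Omega(U)\subset\hat\Omega(U)$ tensored with a fixed isomorphism. This inclusion is a quasi-isomorphism by Poincar\'e duality, which proves (iii).

By (ii) and (iii), the lift of $\chi_q$ to $\g^+$ is injective on cohomology in all degrees and bijective in degrees $\leq m-1$. The assertion now follows from (i).
\end{proof}

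\subsection{Passage to arbitrary manifolds}

It suffices to treat $U=M$. Let $\mathcal U$ be the family of all open subsets of $M$ that are diffeomorphic to open subsets of $\R^m$. It is closed under finite intersections, and every finite subset of $M$ lies in a member of $\mathcal U$. Covers of this kind were used for continuous cochains by Bott and Segal \cite{BS}.

We claim that the augmented Cech complex of $\mathcal U$ is exact for each term of $\W_p$ and of $\C_p$. For $\W_p$ this holds because the terms are fine sheaves. Each term of $\C_p(U)$ is a finite sum of duals of natural summands of the spaces
\[
S(U)=\E^q(U)\otimes\X_c(U)^{\otimes k}.
\]
So it suffices to show that the following complex is exact:
\[
\cdots\to\bigoplus S(U_0\cap U_1)\to\bigoplus S(U_0)\to S(M)\to0 .
\]

A given cycle is a finite sum of tensors, all of whose factors are supported in one compact set $Y$. The sets $U^{k+1}$, for $U\in\mathcal U$, cover $Y^{k+1}$. By the Lebesgue number lemma, there are finitely many compactly supported functions $\rho_j$, with sum one on $Y$, having the following property: for each tuple $\mathbf j=(j_0,\dots,j_k)$, the supports of $\rho_{j_0},\dots,\rho_{j_k}$ lie in a common $U_{\mathbf j}\in\mathcal U$.

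Multiplication by $\rho_{j_0}\otimes\cdots\otimes\rho_{j_k}$ maps $S(U)$ to $S(U_{\mathbf j}\cap U)$, and it commutes with extension by zero. Follow it by inserting $U_{\mathbf j}$ as the first Cech index, and sum over $\mathbf j$. The result is a contracting homotopy on chains supported in $Y$. This proves the claim.

The cone of $\W_p(M)\to\C_p(M)$ is therefore quasi-isomorphic to the total Cech complex of the cones over the intersections $U_0\cap\cdots\cap U_s$. Each of those cones is acyclic in degrees $\leq m-1$ by the previous subsection, and the Cech degree $s$ is non-negative. So the total complex is acyclic in degrees $\leq m-1$. This completes the proof of theorem \ref{comparison}. \qed

\end{document}
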